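# BCS model with asymmetric pair scattering: exact PT-symmetry boundaries and complete counting of the generalised exclusion statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which real amplitudes $G_\pm$ the BCS model with asymmetric pair scattering and level spacing $\delta$ has a real spectrum at all system sizes $L$. The boundary is $|G_+-G_-|=4\delta$ for amplitudes of equal sign and $|G_+-G_-|=2\delta$ for opposite signs. Reality up to the boundary follows from a theorem of Mukhin, Tarasov and Varchenko. We prove that beyond it, for large $L$ and $G_+\neq-G_-$, every sector of $M$ Cooper pairs contains an energy with imaginary part of order $M(L-M)\delta$. The spectrum is therefore not real even to leading order. We also classify the free quasi-particles for arbitrary distinct levels, which proves and extends a counting conjecture of Links, Moghaddam and Zhang.

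## 1. Introduction

Links, Moghaddam and Zhang [9, 10] studied a non-Hermitian BCS model in which Cooper pairs scatter upwards and downwards in energy with different amplitudes $G_\pm$. On the lines $G_+-G_-=\pm2\delta$ they found free quasi-particles obeying generalised exclusion statistics [5], and they argued that the spectrum is real there. Three matters were left unsettled. The number of states with a given number of free quasi-particles was conjectured. The boundary of unbroken PT-symmetry was located only numerically. Finally, since mean-field theory predicts real energies for all couplings, they asked whether the spectrum is real to leading order in the continuum limit. Our aim is to settle all three. The closest earlier results are the reality and completeness theorems of Mukhin, Tarasov and Varchenko [11, 12]. Reference [11] gives sufficient conditions for reality, and tests their sharpness on examples with two and three levels. The converse for large systems at every filling is the main contribution here.

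Section 2 defines the Hamiltonian and states the phase diagram. Section 3 puts the Bethe ansatz in Wronskian form and obtains the region of real spectrum from [11]. Section 4 classifies and counts the free quasi-particles. The mechanism behind them is antisymmetric fusion, which on the lines above has been used to organise the states into Yangian multiplets [4, 7]. Section 5 constructs the complex energies from macroscopic clusters of Bethe roots. Such clusters are familiar from continuum treatments of the Richardson model [13], the Heisenberg ferromagnet [14] and the Hermitian Russian Doll model, whose condensates carry a branch integer like the one below [1, 8]. We obtain them as exact solutions at finite $L$, on a background of further roots which is controlled by positivity. Section 6 contains concluding remarks. Appendix A proves the existence statement for clusters, and Appendix B compares with mean-field theory.

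## 2. The Hamiltonian

Singly occupied levels are blocked and only add a real constant to the energy. On $L$ unblocked levels, with pair creation and annihilation operators $S_j^\pm$, the Hamiltonian of [10] is

$$H=2\sum_{j}\epsilon_jS_j^+S_j^--G\sum_{j,k}S_k^+S_j^--\eta\sum_{j\ne k}\operatorname{sgn}(k-j)\,S_k^+S_j^-, \tag{1}$$

where $G_\pm=G\pm\eta$. The number $M$ of pairs is conserved. We parameterise the couplings by $\eta$ and

$$s=e^{-2\alpha}=\frac{G_-}{G_+},\qquad\text{so that}\qquad G=\eta\,\frac{1+s}{1-s}.$$

Unless stated otherwise $G_\pm$ are real and the levels form the picket fence

$$\epsilon_j=\Big(j-\frac{L+1}{2}\Big)\delta,\qquad \delta>0. \tag{2}$$

Consider the region

$$\{G_+G_->0,\ |G_+-G_-|>4\delta\}\ \cup\ \{G_+G_-<0,\ |G_+-G_-|>2\delta\}. \tag{3}$$

We will establish the following phase diagram.

*Outside (3) the spectrum is real for every $L$, with or without blocked levels. Inside (3), if $G_+\ne-G_-$, there are $c>0$ and $L_0$, depending only on $G_\pm/\delta$, such that the unblocked energies of each sector satisfy*

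$$c\,\delta\,M(L-M)\ \le\ \max|\operatorname{Im}E|\ \le\ |\eta|\,M(L-M) \tag{4}$$

*for all $L\ge L_0$ and all $1\le M\le L-1$. At the points of (3) with $G_+=-G_-$, the same bounds hold for $\min(M,L-M)\le cL$.*

The upper bound is immediate. The anti-Hermitian part of (1) is its last term, which has $M(L-M)$ entries of modulus $|\eta|$ in each row and column. The same decomposition gives an inequality that we need for auxiliary models with complex parameters. If $\eta$ is real and $\operatorname{Re}G\ge0$, then for arbitrary complex levels every eigenvalue obeys

$$\operatorname{Re}E\le 2\max_{|J|=M}\sum_{j\in J}\operatorname{Re}\epsilon_j, \tag{5}$$

because $\sum_{j,k}S_k^+S_j^-$ is positive semi-definite.

The Hamiltonian is Hermitian when $G_+=G_-$ and triangular when $G_+G_-=0$, so its spectrum is real in these cases. Exchanging $G_+$ and $G_-$ transposes $H$. Reversing the order of the levels (2) maps $H(G_+,G_-)$ to $-H(-G_-,-G_+)$. For the phase diagram it therefore suffices to take

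$$\eta>0,\qquad -1\le s<1,\qquad s\ne0 .$$

## 3. The transfer matrix, the Wronskian equation, and the region of real spectrum

Write $F^\pm(u)=F(u\pm\eta/2)$ and $F^{\pm\pm}(u)=F(u\pm\eta)$, and set

$$W(u)=\prod_{j=1}^L(u-\epsilon_j),\qquad Q(u)=\prod_{k=1}^M(u-v_k).$$

The Hamiltonian is obtained from the transfer matrix $t(u)=sT^1_1(u)+T^2_2(u)$ of the Yangian $Y[gl(2)]$ [3, 10]. The eigenvalues belonging to Bethe roots $v_k$ are

$$\lambda(u)=\frac{W^+Q^{--}+sW^-Q^{++}}{Q},\qquad E=2\sum_{k=1}^M v_k. \tag{6}$$

The usual Bethe ansatz equations have spurious solutions. These are removed by using instead the Wronskian equation

$$\tilde Q^+Q^--s\,\tilde Q^-Q^+=(1-s)W, \tag{7}$$

with $\tilde Q$ monic of degree $L-M$. We use two published theorems.

*Completeness* [12, Theorem 5.2 and Corollary 5.4]. Let $s\in\mathbb C\setminus\{0,1\}$, and let the levels be arbitrary complex numbers. Then (7) has $\binom LM$ solutions counted with multiplicity. Through (6) they give the spectrum in the sector $M$, with algebraic multiplicities.

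In [12] the levels are taken in a suitable order. This does not affect the spectrum: the characteristic polynomial of $t(u)$ is polynomial in the levels, and is symmetric in them when they are generic.

*Reality* [11, Theorem 2.1]. Let $p_1,p_2$ be polynomials and let $q_1,q_2$ be real and non-zero. Suppose that the discrete Wronskian, with step one, of $p_1(x)q_1^x$ and $p_2(x)q_2^x$ has real zeros at mutual distances at least one. Then their span has a basis of functions of the same form with real polynomials. If $q_1q_2>0$, it is enough that the zeros split into two sets, each with this property.

Apply this to $Q(\eta x)$ and $s^{-x}\tilde Q(\eta x)$. By (7), the zeros of their Wronskian are $\epsilon_j/\eta-1/2$. The two bases differ, so the conclusion is that $Q$ is real. The hypothesis holds for $\eta\le\delta$. For $s>0$ it holds for $\eta\le2\delta$, on splitting the levels by the parity of $j$. Deleting blocked levels preserves it. This proves reality of the spectrum outside (3).

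For the levels (2), equation (7) has a particle-hole symmetry (compare [2]), which sends $(Q(u),\tilde Q(u))$ to $(\tilde Q(-u),Q(-u))$ up to signs. Comparing coefficients of $u^{L-1}$ shows that the new energy is $E-G(L-2M)$. The sectors $M$ and $L-M$ thus have the same imaginary parts.

We will also need to impose (7) on part of the roots only. Let $A$ and $\varphi$ be holomorphic near the zeros of $Q^+Q^-$. We say that $Q$ *solves* $(A,\varphi)$ if there is a polynomial $R$, with $\deg R<\deg Q$, such that

$$A\equiv R^+Q^--\varphi R^-Q^+\pmod{Q^+Q^-}. \tag{8}$$

Equivalently, $A/(Q^+Q^-)$ and $(R/Q)^+-\varphi(R/Q)^-$ have the same principal parts at those zeros. Only $R$ modulo $Q$ matters. This notion has four properties.

**(a)** *For $s\ne1$, $Q$ solves $(W,s)$ if and only if it occurs in a solution of (7).* Indeed, let $W=R^+Q^--sR^-Q^++Q^+Q^-Z$. There is a polynomial $Y$ with $Y^+-sY^-=Z$, and we take $\tilde Q=(1-s)(R+YQ)$. The converse is clear.

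**(b)** *If $Q$ solves $(A,\varphi)$, then*

$$A^+Q^{--}+\varphi^+A^-Q^{++}\equiv0\pmod Q. \tag{9}$$

*The converse holds if $A$ and $\varphi$ do not vanish at the zeros of $Q^+Q^-$.* Shifting (8) gives $A^-\equiv RQ^{--}$ and $A^+\equiv-\varphi^+RQ^{++}$ modulo $Q$, and (9) follows. For the converse, if $v-\eta$ and $v$ were both zeros of $Q$, then (9) would make $v+\eta$ a zero, and so on without end. Hence $Q^+$ and $Q^-$ are coprime. The choice $R\equiv A^-/Q^{--}$ modulo $Q$ gives (8) modulo each of them.

**(c)** *Let $B^+B^-$ and $C^+C^-$ be coprime. If $B$ solves $(W/(C^+C^-),s)$ and $C$ solves $(W/(B^+B^-),s)$, then $BC$ solves $(W,s)$.* This follows by adding the two fractions $R_B/B$ and $R_C/C$.

**(d)** *Let $U$ be a rational function with no zero or pole within distance $3\eta/2$ of the zeros of $Q$. Then $Q$ solves $(W,sU^{--}/U)$ if and only if it solves $(UW,s)$.* To see this, multiply (8) by $U$ and replace $R$ by $U^-R$.

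## 4. Generalised exclusion statistics

In this section the unblocked levels are arbitrary but distinct, $\eta>0$ is fixed, and $s$ varies. As in [10], a free quasi-particle is a Bethe root which does not depend on $\alpha$.

### 4.1 The $\alpha$-independent roots

At $s=0$, equation (7) reads $\tilde Q^+Q^-=W$. Its solutions are labelled by the sets $J$ of $M$ occupied levels:

$$Q=\prod_{j\in J}(u-\epsilon_j+\eta/2),\qquad \tilde Q=\prod_{i\notin J}(u-\epsilon_i-\eta/2). \tag{10}$$

They are non-degenerate, because $\tilde Q^+$ and $Q^-$ are coprime. Each therefore continues uniquely to small $s$, with algebraic roots $v_j(s)$, $j\in J$.

The functions $\lambda(u)$ of these $\binom LM$ branches differ at $s=0$. By completeness, for all but finitely many $s$ the branches exhaust the solutions and correspond to a basis of eigenstates.

We claim that *$v_j$ is $\alpha$-independent if and only if $\epsilon_j-\eta=\epsilon_i$ for some $i\notin J$.*

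Suppose that such an $i$ exists, and put $v=\epsilon_j-\eta/2$. Take the branch $J\setminus\{j\}$ of the system with the levels $i,j$ deleted, and multiply both of its polynomials by $u-v$. This multiplies the left side of (7) by $(u-\epsilon_i)(u-\epsilon_j)$. The result is a solution of the full system which equals (10) at $s=0$. By uniqueness it is the branch $J$, so $v_j(s)=v$ for all $s$.

Conversely, suppose that $v_j$ is constant and that no such $i$ exists. Evaluating (7) at $u=\epsilon_j$ gives

$$\tilde Q(\epsilon_j-\eta/2)\,Q(\epsilon_j+\eta/2)=0$$

for all small $s$. The first factor is non-zero at $s=0$, so the second vanishes identically. Thus $\epsilon_j+\eta$ is an occupied level whose root is constant. Its predecessor $\epsilon_j$ is occupied, so it is another counterexample. Repeating the argument gives infinitely many levels, which is impossible.

### 4.2 The number of states

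Free quasi-particles thus sit at the midpoints of disjoint pairs of levels a distance $\eta$ apart. Two of them can neither coincide nor differ by $\eta$, and there is no other exclusion.

Split the levels into maximal progressions of step $\eta$, with lengths $\ell_1,\dots,\ell_k$. On each progression $J$ is a binary word, and free roots correspond to occurrences of $01$. A word is determined by which of its zeros and which of its ones take part in these occurrences, since each remaining stretch has the form $1\cdots10\cdots0$. The number of states with $M$ pairs and exactly $P$ free roots is therefore

$$n(L,M,P)=\sum_{\substack{M_1+\dots+M_k=M\\ P_1+\dots+P_k=P}}\ \prod_{r=1}^k\binom{M_r}{P_r}\binom{\ell_r-M_r}{P_r}, \tag{11}$$

where $0\le P_r\le M_r\le\ell_r$. For the picket fence with $\eta=\delta$ there is a single progression, and

$$n(L,M,P)=\binom MP\binom{L-M}{P}=\frac{(L-M)!\,M!}{(L-M-P)!\,(M-P)!\,(P!)^2}. \tag{12}$$

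This is the formula conjectured in [10].

More generally, the picket fence has free quasi-particles precisely on the lines $G_+-G_-=\pm2k\delta$, $k=1,\dots,L-1$. There the progressions are the residue classes of $j$ modulo $k$. Blocked levels cut the progressions into shorter ones, and (11) still applies.

## 5. Broken PT-symmetry

From here on we use the levels (2), with $\delta=1$. We begin with one pair, where the origin of the thresholds in (3) is visible.

### 5.1 The one Cooper pair sector

The function

$$\zeta(z)=\frac12\log\frac{z+1/2}{z-1/2}$$

maps the complement of $[-\frac12,\frac12]$ in the Riemann sphere onto the strip $|\operatorname{Im}\zeta|<\pi/2$, with inverse $z=\frac12\coth\zeta$. By the midpoint rule,

$$\frac{W^+(u)}{W^-(u)}=\exp\big(2\eta\,\zeta(u/L)+O(L^{-2})\big), \tag{13}$$

uniformly for $u/L$ in compact sets disjoint from the segment. Let $a$ satisfy

$$e^{-2\eta a}=s,\qquad |\operatorname{Im}a|<\pi/2. \tag{14}$$

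Note that $a\ne0$. By (13) and Hurwitz's theorem, the one-pair equation $W^+=sW^-$ has a root asymptotic to $-\frac L2\coth a$.

The number $\coth a$ is non-real exactly when $\operatorname{Im}a\ne0$. The smallest positive imaginary part allowed by $e^{-2\eta a}=s$ is $\pi/\eta$ for $s>0$, and $\pi/(2\eta)$ for $s<0$. Hence (14) has a non-real solution exactly in the region (3).

### 5.2 Sectors of low filling

To place many roots near one point we use the following statement, proved in Appendix A.

*Cluster lemma.* Let $u_*,\kappa\in\mathbb C$, $r>0$ and $\beta=|\kappa|r$. Let $C$ range over the monic polynomials of degree $m\ge1$ with all zeros in $|u-u_*|\le r$. Let $f(u;C)$ be holomorphic in $u$ for $|u-u_*|\le2r$, and holomorphic in the coefficients of $C$. Suppose that

$$\beta\le1,\qquad 10^4\eta m\le\beta r,\qquad |f(u;C)-\kappa(u-u_*)|\le\beta/4. \tag{15}$$

Then some such $C$ satisfies

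$$(1+f)C^{--}+C^{++}\equiv0\pmod C. \tag{16}$$

Fix $a$ as in (14), put $z_*=-\frac12\coth a$, and take

$$1+f=\frac{W^+}{sW^-},\qquad u_*=Lz_*,\qquad r=\rho L,\qquad \kappa=\frac{2\eta\,\zeta'(z_*)}{L},\qquad m=M.$$

By (13), $f-\kappa(u-u_*)=O(\rho^2+L^{-2})$, while $\beta$ is a fixed positive multiple of $\rho$. Fix $\rho$ small. Then there is $x_0>0$ such that (15) holds for large $L$ and $1\le M\le x_0L$. By (b) and (a), the resulting $Q=C$ gives an eigenvalue of $H$.

To compute it, put $g=C'/C$ and $p=a+\zeta(u/L)-g$. On the circle $|u-u_*|=2r$ we have $p=O(\rho)$ and

$$C^{\pm\pm}/C=\exp\big(\pm\eta g+O(M/L^2)\big).$$

By (16), the function

$$\tau=\frac{(1+f)^{1/2}C^{--}+(1+f)^{-1/2}C^{++}}{2C}$$

is holomorphic in the disc. On the circle it equals $\cosh\eta p+O(M/L^2)$, so it is close to $1$ throughout the disc.

There is a function $\Phi$, holomorphic near $1$, with $\Phi(\cosh\eta y)=\cosh y$ for small $y$. Then $2(u-L/2)e^{\zeta}\Phi(\tau)$ is holomorphic in the disc. On the circle it equals

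$$e^{a}(u+L/2)e^{-g}+e^{-a}(u-L/2)e^{g}+O(M/L).$$

The integral of the two explicit terms around the circle is therefore $O(M)$.

These terms are holomorphic outside the circle, where $g=M/u+E/(2u^2)+\cdots$. The coefficient of $1/u$ in their sum is $-E\sinh a-M(L-M)\cosh a$. We conclude that *for each solution $a$ of (14) there is an eigenvalue*

$$E=-M(L-M)\coth a+O(M), \tag{17}$$

*uniformly for $1\le M\le x_0L$ and large $L$.* Taking $a$ non-real proves (4) in these sectors, including the case $s=-1$.

### 5.3 The case of general $M$

It remains to treat $x_0L<M\le L/2$ with $0<|s|<1$. Fix a non-real solution $a$ of (14). It has $\operatorname{Re}a>0$. We seek $Q=BC$, with a cluster $C$ and a background $B$ of degrees

$$m=\lfloor\rho^3L\rfloor,\qquad K=M-m.$$

Here $\rho$ is a new small number, with $\rho^3<x_0$, and $L$ is large depending on $\rho$. In particular $m\ge1$ and $1\le K\le(L-1-\eta)/2$. All constants in this subsection depend only on $a$ and $\eta$.

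#### 5.3.1 The background roots

Choose $\mu\in\frac12\mathbb Z$ with

$$\epsilon_{L-K}-\eta/2<\mu<\epsilon_{L-K+1}-\eta/2.$$

Then $\mu>0$, and reflection in $\mu$ pairs every level above $\mu$ with a level below it. On the line $\operatorname{Re}u=\mu$, each pair contributes a factor of modulus one to $W^-/W^+$. Each unpaired level contributes a factor of modulus at most one. Hence

$$W^+\ne0\quad\text{and}\quad|W^-/W^+|\le1\qquad\text{on }\operatorname{Re}u=\mu. \tag{18}$$

Let $\varphi$ be holomorphic on $\operatorname{Re}u>\mu-\eta$, with $\sup|\varphi|<1$. We show that *exactly one monic polynomial $B[\varphi]$ of degree $K$ with all zeros in $\operatorname{Re}u>\mu$ solves $(W,\varphi)$, and that it depends holomorphically on $\varphi$.*

Taking remainders turns (8) into $2K$ holomorphic equations for the $2K$ coefficients of $B$ and $R$. Consider the solutions for $t\varphi$, $0\le t\le1$, with all zeros in the closed half-plane $\operatorname{Re}u\ge\mu$. By (9), each zero $v$ satisfies

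$$W^+(v)B(v-\eta)=-t\varphi^+(v)\,W^-(v)B(v+\eta). \tag{19}$$

First, no zero lies on the boundary line. Such a zero would have least real part, so $|v-v'+\eta|\le|v-v'-\eta|\neq0$ for every zero $v'$. Together with (18), this contradicts (19).

Second, the zeros stay bounded. Otherwise take a sequence of solutions along which each zero either converges or tends to infinity. Let $v$ have least real part among those tending to infinity. Then $W^-(v)/W^+(v)\to1$. In $B(v+\eta)/B(v-\eta)$, the convergent zeros contribute factors tending to one, and the others contribute factors of modulus at most one. So (19) gives $1\le\sup|\varphi|$, a contradiction.

Third, $R$ stays bounded, because the linear system (8) for $R$ is injective. Indeed, if $R\ne0$, let $v$ be a pole of $R/B$ with least real part. Then $(R/B)^+-t\varphi(R/B)^-$ has a pole at $v-\eta/2$.

The number of solutions, counted with multiplicity, is therefore independent of $t$. At $t=0$ the equations say that $B^-$ divides $W$ and that $R^+\equiv W/B^-$ modulo $B^+$. By the choice of $\mu$ there is just one solution, with zeros $\epsilon_j-\eta/2$, $j>L-K$. It is non-degenerate, because $W$ has simple zeros.

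Hence at $t=1$ there is one solution, of multiplicity one. The implicit function theorem gives holomorphic dependence. Uniqueness also shows that $B_0=B[s]$ has real coefficients.

#### 5.3.2 The position of the cluster

The function $g(z)=B_0'(Lz)/B_0(Lz)$ is holomorphic for $\operatorname{Re}z<0$, is real on the real axis, and satisfies

$$\operatorname{Re}g\le0,\qquad |g(z)|\le1/|\operatorname{Re}z|.$$

The functions with these properties form a compact family, which does not depend on $L$ or $K$. For any member put

$$p(z)=a+\zeta(z)-g(z).$$

Regard $p$ as a function of $\zeta$ on the rectangle

$$-b\le\operatorname{Re}\zeta\le-\tfrac12\operatorname{Re}a,\qquad|\operatorname{Im}\zeta|\le\pi/2.$$

Here $z=\frac12\coth\zeta$ stays in a compact subset of the left half-plane, independent of $b$. On the right side of the rectangle $\operatorname{Re}p>0$. On the left side $\operatorname{Re}p<0$, once $b$ is large. On the top and bottom $z$ is real, so $\operatorname{Im}p=\operatorname{Im}a\pm\pi/2$ is positive and negative respectively.

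By the argument principle, $p$ has exactly one zero in the rectangle, and it is simple. It does not occur at real $\zeta$, where $\operatorname{Im}p=\operatorname{Im}a\ne0$. The corresponding point $z_*$ is therefore non-real. It depends continuously on $g$, so by compactness there is $c_0>0$ with

$$\operatorname{Re}z_*\le-2c_0,\qquad|\operatorname{Im}z_*|\ge2c_0,\qquad|p'(z_*)|\ge c_0. \tag{20}$$

Also $p'$ and $p''$ are uniformly bounded on $|z-z_*|\le c_0$.

#### 5.3.3 The response of the background

The cluster displaces the background roots. We must show that this cannot cancel the imaginary part of its energy.

Take $2\rho<c_0$. Let $C$ be any monic polynomial of degree $m$ with zeros in $|u-Lz_*|\le\rho L$, and put $U=C^+C^-$. On $\operatorname{Re}u>\mu-\eta$ we have $|U^{--}/U|\le1$ and $\log(U^{--}/U)=O(m/L)$. Thus

$$\varphi_t=s\,(U^{--}/U)^t$$

satisfies $\sup|\varphi_t|\le|s|^{1/2}$ for complex $|t|\le T=c_1L/m$, where $c_1>0$ is a constant. For small $\rho$ we have $T\ge2$.

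Write $B_t=B[\varphi_t]$. By (d), $B_{-1}$ solves $(W/U,s)$, so it is the background in the presence of the cluster. At $t=1$ the cluster is replaced by $2m$ additional levels at the zeros of $U$.

For $\operatorname{Re}u\le-c_0L$ we have $|B_t'/B_t|\le1/c_0$. Cauchy's estimate in $t$ gives

$$\frac{B_{-1}'}{B_{-1}}=\frac{B_0'}{B_0}+O(m/L)\qquad\text{for }\operatorname{Re}u\le-c_0L. \tag{21}$$

Let $\Sigma[\varphi]$ denote the sum of the zeros of $B[\varphi]$, and define

$$\mathcal E=\sum_{j>L-K}\epsilon_j,\qquad D(t)=\mathcal E-\Sigma[\varphi_t].$$

We use Carathéodory's inequality twice. It says that if $F$ is holomorphic in the unit disc, with $\operatorname{Re}F\ge0$ and $F(0)$ real, then

$$|F(w)|\le F(0)\,\frac{1+|w|}{1-|w|}.$$

First take $F(w)=\Sigma[\,w|s|^{-1/2}\varphi_t]-K\mu$. Its real part is positive and $F(0)\le K^2$. Setting $w=|s|^{1/2}$ gives

$$D(t)=O(L^2)\qquad\text{for }|t|\le T. \tag{22}$$

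Next let $t=0$ or $t=1$, and take $F(w)=\mathcal E-\Sigma[\,w(U^{--}/U)^t]$. By (d), the polynomial $B[\,w(U^{--}/U)^t]$ solves $(U^tW,w)$, and $U^tW$ is a polynomial. By (a) and completeness, for $w\ne0$ the number $2\Sigma$ is a $K$-pair eigenvalue of (1), with levels at the zeros of $U^tW$ and coupling $G=\eta(1+w)/(1-w)$.

This coupling has positive real part, and the additional levels lie in the left half-plane. Hence (5) gives $\operatorname{Re}F\ge0$. Since $F(0)=K\eta/2$, setting $w=s$ gives

$$D(0)=O(L),\qquad D(1)=O(L).$$

By (22) and Cauchy's estimate, $D(1)-2D(0)+D(-1)=O(L^2/T^2)$. Consequently

$$D(-1)=O(L+m^2). \tag{23}$$

#### 5.3.4 The combined solution

Apply the cluster lemma with

$$1+f(u;C)=\frac{W^+B_{-1}^{--}}{s\,W^-B_{-1}^{++}},\qquad u_*=Lz_*,\qquad r=\rho L,\qquad\kappa=\frac{2\eta\,p'(z_*)}{L}.$$

This $f$ is holomorphic in $C$, by Subsection 5.3.1. By (13) and (21),

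$$1+f=\exp\big(2\eta\,p(u/L)+O(m/L)\big),$$

so $f=\kappa(u-u_*)+O(\rho^2)$ on $|u-u_*|\le2r$. By (20), $\beta$ is comparable to $\rho$. Since $m\le\rho^3L$, the conditions (15) hold for small $\rho$.

We obtain $C$ satisfying (16). By (b), it solves $(W/(B_{-1}^+B_{-1}^-),s)$. By (c) and (a), $Q=B_{-1}C$ occurs in a solution of (7). By (23), the corresponding eigenvalue of $H$ is

$$E=2\mathcal E+2mLz_*+O(\rho mL+m^2+L).$$

The first term is real. The error is $mL\cdot O(\rho+1/m)$. Fixing $\rho$ small and then taking $L$ large, we find from (20) that

$$|\operatorname{Im}E|\ge2c_0\,mL\ge c_0\rho^3L^2$$

for all $x_0L<M\le L/2$. Together with (17) and particle-hole symmetry, this completes the proof of (4).

## 6. Conclusion

The Hamiltonian (1), (2) has a real spectrum at all sizes exactly when its couplings lie outside the region (3). In the continuum limit $G_\pm/\delta$, $L\delta$ and $M/L$ are held fixed. The imaginary parts in (4) are then proportional to $L$, the same order as the ground-state energy. This answers the question of [9, 10] in the negative.

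For positive amplitudes the boundary is $|G_+-G_-|=4\delta$, twice the value reported numerically in [9, 10]. The factor can be checked by hand. For $L=3$, $M=1$ and $G\to\infty$, the two finite Bethe roots satisfy $3v^2=\delta^2-\eta^2/4$, so they become complex at $\eta=2\delta$.

Free quasi-particles occur on all the lines $G_+-G_-=\pm2k\delta$ with $1\le k<L$, and are counted by (11), of which the conjectured formula (12) is the case $k=1$. Their presence does not by itself signal PT-symmetry breaking. The boundary is the line $k=2$ for amplitudes of equal sign, and the line $k=1$ for opposite signs.

We have not determined the best constant in (4), nor the full range of fillings for which (17) holds. On the line $G_+=-G_-$, the lower bound in (4) has been proved only for low densities of pairs or holes.

## Appendix A - Existence of a cluster of roots

We prove the cluster lemma, taking $u_*=0$. The choice of a point of weighted maximum modulus below is borrowed from the Wiman–Valiron method [6].

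Suppose that $C$ satisfies (16), so that

$$\Lambda=\frac{(1+f)C^{--}+C^{++}}{C}-2-f$$

is holomorphic for $|u|\le2r$. Consider a point $u$ and a number $0<\sigma\le1$ such that

$$|C(u+\eta y)|\le|C(u)|\,e^{\sigma|y|}\qquad\text{for all }y\in\mathbb C. \tag{A1}$$

Then $|\eta C'(u)/C(u)|\le\sigma$. By Cauchy's estimate, the $k$th Taylor coefficient of $C(u+\eta y)/C(u)$ has modulus at most $(e\sigma/k)^k$. Since $\sum_{k\ge2}(e/k)^k<3$, at such a point

$$\Big|\Lambda+f\,\frac{\eta C'}{C}\Big|\le3\sigma^2(2+|f|). \tag{A2}$$

On $|u|=2r$, condition (A1) holds with $\sigma_0=\eta m/r\le10^{-4}\beta$, and $|f|\le9\beta/4$. So (A2) and the maximum principle give

$$|\Lambda|\le3\beta\sigma_0\qquad\text{for }|u|\le2r. \tag{A3}$$

Now let $v$ be a zero of $C$, and put $\sigma=100\sigma_0\le\beta/100$. Let $u_0$ maximise $|C(u)|e^{-\sigma|u-v|/\eta}$ over the plane. Then $u_0\ne v$, and (A1) holds at $u_0$ by the triangle inequality. Stationarity gives

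$$|\eta C'(u_0)/C(u_0)|=\sigma.$$

The point $u_0$ also maximises $|C|$ on its circle about $v$. Bernstein's inequality on that circle gives $\sigma/\eta\le m/|u_0-v|$, that is, $|u_0-v|\le r/100$. Applying (A2) and (A3) at $u_0$,

$$(1-3\sigma)|f(u_0)|\le3\beta\sigma_0/\sigma+6\sigma\le0.09\,\beta.$$

Hence $|f(u_0)|\le\beta/10$, and (15) gives $|u_0|\le0.35\,r$. Every zero of $C$ therefore lies in $|u|<r/2$.

For the linear function $f=\kappa u$ a solution exists. The operator

$$C\mapsto C^{++}-2C+C^{--}+\kappa u\,(C^{--}-C)$$

is triangular on the monomials $u^k$, with distinct diagonal entries $-\kappa\eta k$. It thus has a monic eigenpolynomial of degree $m$, for which $\Lambda=-\kappa\eta m$. In this case $|\Lambda|=\beta\sigma_0$ on the whole plane. The argument above then applies without any assumption on the zeros, and places them in $|u|<r/2$.

Finally, put $f_t=\kappa u+t(f-\kappa u)$ for $0\le t\le1$. Each $f_t$ satisfies (15). The monic polynomials of degree $m$ with all zeros in $|u|<r$ form a bounded open subset of $\mathbb C^m$. On it, the remainder of $(1+f_t)C^{--}+C^{++}$ modulo $C$ defines a holomorphic map to $\mathbb C^m$.

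We have shown that this map never vanishes on the boundary, so its degree is independent of $t$. The zeros of such a map are finite in number and have positive multiplicities. The degree is therefore positive at $t=0$, and a solution exists at $t=1$.

## Appendix B - Comparison with the mean-field analysis

The mean-field results of [10] depend on the couplings only through $(G_+/G_-)^{\delta/\eta}=e^{2a}$. With $x=M/L$ and $\omega=L\delta/2$, the chemical potential, the gap and the energy per fermion found there simplify to

$$\mu_{\rm MF}=\omega(2x-1)\coth a,\qquad\Delta^2=\frac{4\omega^2x(1-x)}{\sinh^2a},\qquad e_{\rm MF}=-\omega(1-x)\coth a.$$

Thus $2Me_{\rm MF}$ is the leading term of (17). Only the real value of the power $(G_+/G_-)^{\delta/\eta}$ was used in [10]. Equation (17) shows that, at low filling, every other value $a=\delta(\alpha+i\pi n)/\eta$ with $|\operatorname{Im}a|<\pi/2$ is also realised in the exact spectrum.

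## References

[1] A. Anfossi, A. LeClair, and G. Sierra, *The elementary excitations of the exactly solvable Russian doll BCS model of superconductivity*, J. Stat. Mech., P05011 (2005).

[2] L.V. Bork and W.V. Pogosov, *Particle-hole duality, integrability, and Russian doll BCS model*, arXiv:1412.1016.

[3] C. Dunning and J. Links, *Integrability of the Russian Doll BCS model*, Nucl. Phys. B **702**, 481 (2004).

[4] G. Ferrando, J. Lamers, F. Levkovich-Maslyuk, and D. Serban, *Bethe ansatz inside Calogero–Sutherland models*, arXiv:2308.16865.

[5] F.D.M. Haldane, *"Fractional statistics" in arbitrary dimensions: a generalization of the Pauli principle*, Phys. Rev. Lett. **67**, 937 (1991).

[6] W.K. Hayman, *The local growth of power series: a survey of the Wiman–Valiron method*, Canad. Math. Bull. **17**, 317 (1974).

[7] Y. Jiang, J. Lamers, and Y. Miao, *Norms, overlaps and Yangian descendants for the Haldane–Shastry spin chain*, arXiv:2606.20168, Appendix B.

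[8] A. LeClair, J.M. Román, and G. Sierra, *Russian doll renormalization group and superconductivity*, Phys. Rev. B **69**, 020505(R) (2004).

[9] J. Links, A. Moghaddam, and Y.-Z. Zhang, *Deconfined quantum criticality and generalised exclusion statistics in a non-Hermitian BCS model*, J. Phys. A: Math. Theor. **45**, 462002 (2012).

[10] J. Links, A. Moghaddam, and Y.-Z. Zhang, *BCS model with asymmetric pair scattering: a non-Hermitian, exactly solvable Hamiltonian exhibiting generalised exclusion statistics*, arXiv:1304.5818.

[11] E. Mukhin, V. Tarasov, and A. Varchenko, *On reality property of Wronski maps*, Confluentes Math. **1**, 225 (2009); arXiv:0710.5856.

[12] E. Mukhin, V. Tarasov, and A. Varchenko, *Spaces of quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$*, Transform. Groups **19**, 861 (2014); arXiv:1303.1578.

[13] J.M. Román, G. Sierra, and J. Dukelsky, *Large-$N$ limit of the exactly solvable BCS model: analytics versus numerics*, Nucl. Phys. B **634**, 483 (2002).

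[14] B. Sutherland, *Low-lying eigenstates of the one-dimensional Heisenberg ferromagnet for any magnetization and momentum*, Phys. Rev. Lett. **74**, 816 (1995).
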